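\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\p}{\overline p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The largest fragment of a homogeneous fragmentation process\\ to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that the law of the largest fragment of a homogeneous fragmentation has an asymptotic expansion to all orders in $t^{-1/2}$ and $\log t$ if and only if the dislocation measure satisfies a weak Cram\'er condition. Under this condition we compute the corrections of order $t^{-1/2}$ and $t^{-1}\log t$ to the logarithmic size from the L\'evy exponent. With this centring the law converges at rate $1/t$, which is optimal. A non-lattice assumption alone gives no rate of convergence.
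\end{abstract}

\section{Introduction}

The extreme value of a logarithmically correlated field typically consists of a linear term, a logarithmic correction with the factor $\frac32$, and a random term of order one. The theory of pulled fronts predicts that universality continues beyond order one. The model case is the Fisher--KPP equation $\partial_th=\partial_x^2h+h-h^2$, which governs the maximum of branching Brownian motion. For steep initial data its front is located at
\begin{equation}\label{kpp}
2t-\frac32\log t+\mathrm{const}-\frac{3\sqrt\pi}{\sqrt t}+\frac98(5-6\log2)\frac{\log t}{t}+O\Big(\frac1t\Big).
\end{equation}
The first three terms are due to Bramson \cite{Br}. The fourth was predicted by Ebert and van Saarloos \cite{EvS} and proved by Nolen, Roquejoffre and Ryzhik \cite{NRR}. The fifth was predicted by Berestycki, Brunet and Derrida \cite{BBD1,BBD2} and proved by Graham \cite{G1}, who also proposed a formal expansion to all orders. For models with jumps, the rigorous results we know of do not reach the vanishing terms. See \cite{A} for branching random walks and \cite{G2,BFRZ} for nonlocal and lattice equations.

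\medskip
In this paper we obtain the complete expansion for homogeneous fragmentation processes. In such a process each fragment of the unit interval splits, independently of the others and at rate $\nu(du)$, into pieces of relative sizes $|u_1|\ge|u_2|\ge\cdots$. The dislocation measure $\nu$ may be infinite. The L\'evy exponent is
\[
\Phi(p)=\int\Big(1-\sum_i|u_i|^{1+p}\Big)\,\nu(du),
\]
and $\p>0$ denotes the unique solution of $\Phi(p)=(1+p)\Phi'(p)$. Put $\theta=1+\p$, and let $e^{-Y_t}$ be the size of the largest fragment at time $t$.

Bertoin showed that $Y_t/t\to\Phi'(\p)$, see \cite{Be}. Kyprianou, Lane and M\"orters \cite{KLM} proved that
\[
Z_t:=Y_t-\Phi'(\p)\,t-\frac{3}{2\theta}\log t
\]
is $o(\log t)$ in probability. Dadoun \cite{D} then used A\"{\i}d\'ekon's theorem \cite{A} to show that $Z_t$ converges in law in the non-lattice case. To our knowledge this is the sharpest earlier result on the law of $Y_t$, and it comes without a rate.

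\medskip
Theorem~\ref{main} characterises the measures $\nu$ for which the law of $Z_t$ has an expansion to all orders. For these measures every quantile of $Y_t$ equals $m(t)+\mathrm{const}+O(1/t)$, where
\begin{equation}\label{m}
m(t)=\Phi'(\p)\,t+\frac{3}{2\theta}\log t+\frac{3\sqrt{2\pi}}{\theta^2|\Phi''(\p)|^{1/2}}\,\frac1{\sqrt t}
-\frac{9}{4\theta^3|\Phi''(\p)|}\Big(5-6\log2-\frac{\theta\,\Phi'''(\p)}{3|\Phi''(\p)|}\Big)\frac{\log t}{t}.
\end{equation}
We are not aware of an earlier proof of an expansion to all orders, even for the Fisher--KPP equation.

\medskip
Besides A\"{\i}d\'ekon's results, the proof borrows two ideas. One is the comparison of a front with a killed linear evolution \cite{Br,HNRR}. The other is an exact Laplace transform identity, which originates in \cite{BD,BBD1} and is used in \cite{BBD2} to derive \eqref{kpp} by formally cancelling singularities. Our main new ingredient is a bound on the time differences of the front of every order, obtained by a reflection argument. It makes the identity invertible, and each inversion gains a factor $t^{-1/2}$.

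\section{Preliminaries and Main Result}

We work in the setting of \cite{KLM}. Let $\mathcal U$ be the set of non-empty open subsets of $(0,1)$, and write $u_1,u_2,\dots$ for the components of $u\in\mathcal U$ in order of decreasing length. The measure $\nu\ne0$ is carried by the sets $u\neq(0,1)$ of full length and satisfies $\int(1-|u_1|)\,\nu(du)<\infty$. There is no erosion. We write $\PP_u$ for the law of the process started from $u$, and $\PP=\PP_{(0,1)}$.

For $\omega\in\R$ let
\[
\Lambda(\omega)=\operatorname{Re}\Phi(\p+i\omega)-\Phi(\p)=\int\sum_i|u_i|^{\theta}\big(1-\cos(\omega\log|u_i|)\big)\,\nu(du).
\]
The process is \emph{non-lattice} if $\Lambda(\omega)>0$ for all $\omega\ne0$. The condition relevant here is
\begin{equation}\label{C}
\lim_{\omega\to\infty}\omega^{\eps}\Lambda(\omega)=\infty\qquad\text{for every }\eps>0.\tag{C}
\end{equation}
It implies that the process is non-lattice, because the zeros of $\Lambda$ form a group. It follows from Cram\'er's condition $\liminf_{\omega\to\infty}\Lambda(\omega)>0$. In particular it holds whenever the L\'evy measure of $\Phi$ has a non-zero absolutely continuous part.

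\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] Assume \eqref{C} and let $u\in\mathcal U$. There are a smooth distribution function $G$ with $G'>0$, integers $k_j$, and smooth functions $G_{jk}$ such that for every $N$, locally uniformly in $x$,
\begin{equation}\label{full}
\PP_u(Z_t\le x)=G(x)+\sum_{j=1}^N\sum_{k=0}^{k_j}G_{jk}(x)\frac{(\log t)^k}{t^{j/2}}+o(t^{-N/2})\qquad\text{as }t\uparrow\infty.
\end{equation}
\item[(b)] Under the same assumptions there is a smooth function $H$ such that, locally uniformly in $x$,
\[
\PP_u\big(Y_t\le m(t)+x\big)=G(x)+\frac{H(x)}{t}+O\big(t^{-3/2+o(1)}\big).
\]
For $u=(0,1)$ the function $H$ is not a multiple of $G'$, so no centring gives convergence to $G$ at rate $o(1/t)$.
\item[(c)] If \eqref{C} fails, then no expansion of the form \eqref{full} holds under $\PP$. Moreover, for every positive function $\eps(t)\to0$ there is a finite non-lattice $\nu$ such that
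\[
\limsup_{t\to\infty}\frac1{\eps(t)}\sup_x\big|\PP(Y_t\le \tilde m(t)+x)-G(x)\big|=\infty
\]
for every centring $\tilde m$ and every $C^1$ distribution function $G$.
\end{enumerate}
\end{thm}

No moment assumption on $\nu$ is made. We assume \eqref{C} everywhere except in Section~\ref{snec}. The letters $c,C$ denote positive constants that may change from line to line.

\paragraph{The front.} Let $X_1(t)\ge X_2(t)\ge\cdots$ be the fragment lengths under $\PP$. Sums and products over $i$ run over the fragments present. Put $\varphi=\Phi(\p)=\theta\Phi'(\p)$ and $V_i(t)=-\theta\log X_i(t)-\varphi t$. As the lengths sum to one,
\begin{equation}\label{mass}
V_i(t)\ge-\varphi t,\qquad \sum_ie^{-\alpha V_i(t)}\le e^{\alpha\varphi t}\quad\text{for }\alpha\ge1/\theta.
\end{equation}
Under $\Q$, let $\xi$ be the driftless subordinator with Laplace exponent $\Phi(\p+\cdot)-\Phi(\p)$, and let $S_t=\theta\xi_t-\varphi t$. The Many-to-One lemma \cite[Section 2]{KLM} states that
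\begin{equation}\label{mt1}
\E\sum_ie^{-V_i(t)}f(y+V_i(t))=\Q f(y+S_t)=:P_tf(y).
\end{equation}
For $\operatorname{Re}r<\p/\theta$ we have $\Q e^{rS_t}=e^{t\psi(r)}$, where $\psi(r)=(1-r)\varphi-\Phi(\p-\theta r)$. Thus
\[
\psi(0)=\psi'(0)=0,\qquad\sigma^2:=\psi''(0)=\theta^2|\Phi''(\p)|,\qquad\psi'''(0)=\theta^3\Phi'''(\p),\qquad\operatorname{Re}\psi(i\omega)=-\Lambda(\theta\omega).
\]
For $f\colon\R\to[0,1]$ define
\[
T_\tau f(y)=1-\E\prod_i\big(1-f(y+V_i(\tau))\big),\qquad \cN_\tau f(y)=\E\sum_if(y+V_i(\tau))-T_\tau f(y)\ge0.
\]
By the fragmentation property, the non-increasing functions $F_t(y)=\PP(V_1(t)\le-y)$ satisfy $F_{t+\tau}=T_\tau F_t$. With $v_t(y)=e^yF_t(y)$ and $g^\tau_t(y)=e^y\cN_\tau F_t(y)$ this becomes
\begin{equation}\label{veq}
v_{t+\tau}=P_\tau v_t-g^\tau_t .
\end{equation}
In particular $\int v_t\le\int v_0=1$. Also $v_t(y)\le e^y\1_{\{y\le\varphi t\}}$.

Let $\ell_t=\frac32\log t$. We always write $z=y+\ell_t$ and $w_t(z)=F_t(y)$, so that $\PP(Z_t\le x)=w_t(-\theta x)$.

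At integer times $(V_i)$ is a supercritical non-lattice branching random walk in the boundary case. By \eqref{mass}, $\sum_i(1+V_i(1)^2)e^{-V_i(1)}$ is bounded. Hence the hypotheses of \cite{A}, which allow infinitely many children, are met. Theorem 1.1, Proposition 1.3 and Section 3.1 of \cite{A} give a constant $C^*>0$ and a random variable $D_\infty\in(0,\infty)$ such that
\begin{equation}\label{aid}
\begin{gathered}
\lim_{n\to\infty}w_n(z)=W(z):=1-\E\exp(-C^*e^{-z}D_\infty),\qquad W(z)\sim C^*ze^{-z}\quad(z\to\infty),\\
w_n(z)\le C(1+z)e^{-z}\qquad(n\ge1,\ z\ge0).
\end{gathered}
\end{equation}
Since $X_1$ is non-increasing, $F_{n+1}(y+\varphi)\le F_t(y)\le F_n(y-\varphi)$ for $n\le t\le n+1$. So the last bound in \eqref{aid} holds for all real $t\ge1$, and $\liminf_tw_t(z)\ge W(z+\varphi)$.

\paragraph{Orders of magnitude.} We write $a\lesssim b$ if, for every $\eps>0$, $|a|\le t^\eps b$ for all large $t$, uniformly in all other variables. Put $\|f\|_\alpha=\sup_ze^{\alpha z}|f(z)|$. We use the following spaces.
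\begin{itemize}
\item $\cB$ consists of the measurable $f$ with $\|f\|_\alpha<\infty$ for all $\alpha\in(0,1)$, and is topologised by these norms.
\item $\cS$ consists of the smooth functions whose derivatives of all orders $k\geq0$ lie in $\cB$. It contains $W$, since $|W^{(k)}|\le C_kW$ by \eqref{aid}.
\item $\cE$ consists of the polynomials in $t^{-1/2}$ and $\log t$ with coefficients in $\cS$, and $\cE_0$ of those with real coefficients.
\end{itemize}
For functions of $z$ we write $f_t=\cO(t^{-\beta})$ if $\|f_t\|_\alpha\lesssim t^{-\beta}$ for each $\alpha\in(0,1)$. In this notation a function of $y$ is regarded as a function of $z=y+\ell_t$. For example, $F_t=\cO(1)$.

We say that $f_t=\cO(t^{-\beta})$ \emph{on windows} if, for each $A$, we have $f_t(z)\lesssim t^{-\beta}e^{-z_+}$ on $|z|\le A\log t$. Then
\begin{equation}\label{window}
f_t=\cO(1)\ \text{ and }\ f_t=\cO(t^{-\beta})\text{ on windows}\quad\Longrightarrow\quad f_t=\cO(t^{-\beta}).
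\end{equation}
Indeed, outside the window the norms $\|f_t\|_{\alpha\pm\eps}$ give $e^{\alpha z}f_t(z)\lesssim t^{-A\eps}$, and $A$ is arbitrary.

\paragraph{The nonlinearity.} A family $b_t\colon\R\to[0,1]$ is \emph{admissible} if it has two properties. First, there is $z_0>0$ with $b_t\ge\frac34$ on $(-\infty,-z_0]$ for large $t$. Second, for every $\eps>0$ there is $c_\eps>0$ such that, for large $t$,
\[
b_t(z)\ge c_\eps e^{-(1+\eps)z_+}\qquad\text{for }z\le\log^2t.
\]
Minima of two admissible families are admissible. Translates of $W$ are admissible and satisfy the lower bound for all $z$.

\begin{lem}\label{adm}
The family $b_t(z)=\inf_{t/3\le s\le2t}F_s(z-\ell_t)$ is admissible, and so are its bounded translates.
\end{lem}

\begin{proof}
The first property follows from $\liminf_tw_t(z)\ge W(z+\varphi)$. For the second, use the central limit theorem to choose $k$ so large that, with $x=\sqrt k$,
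\[
\E\,\#\{i:V_i(k)\le-x\}=\Q\big[e^{S_k};S_k\le-x\big]\ge2e^{-(1+\eps)x}.
\]
By \eqref{mass} and \eqref{aid}, the sum $\Sigma=\sum_iF_s(y+V_i(k))$ is at most one once $y+\ell_s$ exceeds a suitable constant. In that case
\[
F_{s+k}(y)\ge\E(1-e^{-\Sigma})\ge\tfrac12\E\Sigma\ge e^{-(1+\eps)x}F_s(y-x).
\]
At most $z_+/x+C$ applications of this inequality bring $y+\ell_s$ below a constant, where $F_s$ is bounded away from zero. They reduce the time by only $O(\log^2t)$.
\end{proof}

Now let $V_i=V_i(\tau)$, where $\tau\in[1,2]$ is either fixed or random and independent of the process. For $b\colon\R\to[0,1]$ define
\[
D_b^k(f_1,\dots,f_k)(z)=\E\sum_{i_1,\dots,i_k\text{ distinct}}\ \prod_{m=1}^kf_m(z+V_{i_m})\prod_{l\notin\{i_1,\dots,i_k\}}\big(1-b(z+V_l)\big),\qquad L_b=D^1_b.
\]
The $k$th derivative of $T_\tau$ at $b$ is $(-1)^{k-1}D_b^k$, and $\cN_\tau=L_0-T_\tau$. For $\alpha\in[1/\theta,1)$, \eqref{mass} gives
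\begin{equation}\label{crude}
|D_b^k(f_1,\dots,f_k)|\le Ce^{-k\alpha z}\prod_m\|f_m\|_\alpha,\qquad
|(L_0-L_b)f|\le Ce^{-\alpha z}\big(1\wedge\|b\|_\alpha e^{-\alpha z}\big)\|f\|_\alpha .
\end{equation}
Throughout, $\delta>0$ is small. We often use that $e^z(e^{-\alpha z}\wedge e^{-2\alpha z})\le e^{-\delta|z|}$ for $\alpha=1-\delta$. For instance, $\cN_\tau f\le(L_0-L_f)f$ gives
\begin{equation}\label{gbound}
0\le g_t^\tau(y)\le Ct^{-3/2}e^{-\delta|z|}\qquad(t\ge1).
\end{equation}

\begin{lem}\label{multi}
Let $b_t$ be admissible. The following hold uniformly in $\tau$.
\begin{enumerate}
\item[(i)] If $f_{m,t}=\cO(t^{-\beta_m})$, then $D^k_{b_t}(f_{1,t},\dots,f_{k,t})=\cO(t^{-\beta_1-\dots-\beta_k})$ on windows. If $b$ is a translate of $W$, then $D_b^k\colon\cB^k\to\cB$ is continuous and maps $\cS^k$ into $\cS$.
\item[(ii)] There are $\lambda<1$ and a half-line $J=(-\infty,-z_1]$ such that, for large $t$, $z\in J$ and $\alpha\in[0,1]$,
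\[
L_{b_t}(e^{-\cdot})(z)\le\lambda e^{-z},\qquad L_{b_t}(\1_Je^{-\alpha\cdot})(z)\le\lambda e^{-\alpha z}.
\]
\item[(iii)] Let $0\le f_{t,k}\le C$ for $0\le k\le\lceil\log^2t\rceil$. If $\1_{J^c}f_{t,k}$ and $(f_{t,k}-L_{b_t}f_{t,k+1})_+$ are $\cO(t^{-\beta})$ uniformly in $k$, then $f_{t,0}=\cO(t^{-\beta})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $z\ge0$ use \eqref{crude} with $\alpha$ close to one. Let $z<0$ and $\eps<\p/(2\theta)$, and normalise so that $|f_m(x)|\le e^{\eps|x|-x_+}$. By \eqref{mass} with $\alpha=1/\theta$, there is $A_0$, independent of $\eps$, such that the indices with $z+V_i>A_0(1+|z|)$ contribute at most $C$ to $\sum_i|f_m(z+V_i)|$. For the remaining indices,
\[
|f_m(z+V_i)|\le C_\eps e^{C\eps|z|}\,b_t(z+V_i),
\]
provided $A_0(1+|z|)\le\log^2t$. Let $\Sigma$ be the sum of $b_t(z+V_i)$ over these indices. Then
\[
|D^k_{b_t}(f_1,\dots,f_k)(z)|\le C_\eps e^{Ck\eps|z|}\,\E\big[(1+\Sigma)^ke^{k-\Sigma}\big]\le C_\eps e^{Ck\eps|z|}.
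\]
As $\eps$ is arbitrary, this proves the bound on windows. For a translate of $W$ the proviso is not needed, which gives continuity. The statement on $\cS$ follows by differentiating, since $\partial_zD^k_b(f_1,\dots,f_k)=\sum_mD^k_b(\dots,f_m',\dots)-D_b^{k+1}(f_1,\dots,f_k,b')$.

(ii) With positive probability there are at least two fragments at time $1$, and each has a descendant at time $2$. So we can choose $z_1>z_0$ such that the event $\{V_1(\tau)\le V_2(\tau)\le z_1-z_0\text{ for all }\tau\in[1,2]\}$ has probability $p_0>0$. For $z\in J$, the term $i=1$ then shows that $e^zL_{b_t}(e^{-\cdot})(z)\le1-\frac34p_0e^{-z_1}$. With $n=\#\{i:z+V_i\le-z_0\}$ we also have $L_{b_t}\1_J(z)\le\E[n4^{1-n}]\le1-p_0/2$. H\"older's inequality gives the intermediate values of $\alpha$.

(iii) The function $h_{t,k}=\1_J\big(f_{t,k}-L_{b_t}(\1_Jf_{t,k+1})\big)_+$ is $\cO(1)$. By the hypotheses and (i) it is $\cO(t^{-\beta})$ on windows, hence $\cO(t^{-\beta})$ by \eqref{window}. By (ii), $\|\1_Jf_{t,k}\|_\alpha\le\lambda\|\1_Jf_{t,k+1}\|_\alpha+\|h_{t,k}\|_\alpha$. Iterate this $\lceil\log^2t\rceil$ times.
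\end{proof}

Suppose that $W+f_t$ is admissible and $f_t=\cO(t^{-\beta})$ with $\beta\ge0$. Taylor's formula gives
\begin{equation}\label{taylor}
T_\tau(W+f_t)=T_\tau W+\sum_{k=1}^{n-1}\frac{(-1)^{k-1}}{k!}D^k_W(f_t,\dots,f_t)+\cO(t^{-n\beta}).
\end{equation}
Indeed, the remainder is bounded by $D^n_b(|f_t|,\dots,|f_t|)$ with $b=W\wedge(W+f_t)$. It is $\cO(1)$ because all other terms are, so \eqref{window} applies. By \eqref{crude} it is also $\lesssim t^{-n\beta}e^{-n(1-\delta)z}$.

\paragraph{Reduction.} Write $\Delta_\tau f_t=f_{t+\tau}-f_t$, with the difference taken at fixed $y$. Put
\[
\mu_t=\frac{\kappa_1}{\sqrt t}-\kappa_2\frac{\log t}t,\qquad\kappa_1=\frac{3\sqrt{2\pi}}\sigma,\qquad\kappa_2=\frac9{4\sigma^2}\Big(5-6\log2-\frac{\psi'''(0)}{3\sigma^2}\Big).
\]
We shall prove three statements:
\begin{align}
\Delta_\tau^jF_t&=\cO(t^{-j})&&\text{for every $j\ge0$, uniformly in $\tau\in[1,2]$;}\label{S1}\\
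w_t&\in\cE+\cO(t^{-\beta})&&\text{for every $\beta>0$;}\label{S2}\\
w_t(\cdot-\mu_t)&=W+t^{-1}W_1+\cO(t^{-3/2})&&\text{for some $W_1\in\cS\setminus\R W'$.}\label{S3}
\end{align}
Since $m(t)=\Phi'(\p)t+(\ell_t+\mu_t)/\theta$, the last two give Theorem~\ref{main}(a),(b) for $u=(0,1)$, with $G(x)=W(-\theta x)$ and $H(x)=W_1(-\theta x)$. For general $u$,
\[
\PP_u(Z_t\le x)=1-\prod_i\big(1-w_t(-\theta x-\theta\log|u_i|)\big).
\]
The proofs of Lemma~\ref{multi}(i) and \eqref{taylor} use no property of $(V_i)$ other than \eqref{mass}. They therefore apply to the deterministic points $V_i=-\theta\log|u_i|$, and both expansions carry over.

Statements \eqref{S1}, \eqref{S2} and \eqref{S3} are proved in Sections \ref{s1}, \ref{s2} and \ref{s3}, and part (c) in Section~\ref{snec}. Section~\ref{sphys} compares the result with the predictions for pulled fronts. The linear estimates are collected in the appendix, Section~\ref{sapp}.

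\section{Proof of \eqref{S1}}\label{s1}

We use induction on $j$. The case $j=0$ is known. Fix $j\ge1$, assume \eqref{S1} for all smaller orders, and write $\Delta=\Delta_\tau$ and $d_t=\Delta^jF_t$. Clearly $d_t=\cO(1)$. It therefore suffices to show that, for $0\le\beta\le j-\frac12$,
\begin{equation}\label{gain}
d_t=\cO(t^{-\beta})\quad\Longrightarrow\quad d_t=\cO(t^{-\beta-1/2}).
\end{equation}
Assume the left-hand side. All estimates below are uniform in $\tau$.

\medskip\noindent\emph{Step 1: differencing the equation.} The discrete Leibniz rule reads
\[
\Delta^j\prod_ix_i(s)=\sum_{j_1+j_2+\dots=j}\frac{j!}{j_1!j_2!\cdots}\prod_i(\Delta^{j_i}x_i)\big(s+(j_1+\dots+j_{i-1})\tau\big).
\]
We apply it to $x_i(s)=1-F_s(y+V_i)$, for which it extends to infinite products by \eqref{mass}. Let $t/3\le s\le t$, and take $b_t$ from Lemma~\ref{adm}. After taking expectations, the terms with a single non-zero $j_i$ are together bounded by $L_{b_t}|d_s|$. The others are bounded by finitely many terms $D^k_{b_t}(f_1,\dots,f_k)$ with $k\ge2$, where by induction $f_m=\cO(t^{-n_m})$ and $\sum_m n_m=j$.

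Set $h_s=(|d_{s+\tau}|-L_{b_t}|d_s|)_+$, which is $\cO(1)$. Lemma~\ref{multi}(i), \eqref{window} and \eqref{crude} give
\begin{equation}\label{lin}
|d_{s+\tau}|\le L_{b_t}|d_s|+h_s,\qquad h_s=\cO(t^{-j}),\qquad e^yh_s(y)\lesssim t^{-3/2-j}e^{-\delta|z|}.
\end{equation}
For any $\tau'\in[1,2]$ we also have
\begin{equation}\label{dg}
\Delta^jg_t^{\tau'}(y)\lesssim t^{-3/2-\beta}e^{-\delta|z|}.
\end{equation}
For $z\le0$ this follows from $\Delta^j\cN_{\tau'}F_t=L_0d_t-d_{t+\tau'}$ and \eqref{crude}. For $z\ge0$ use the Leibniz rule again. The terms of $\Delta^j\cN_{\tau'}F_t$ containing $d_t$ are $d_t(y+V_i)(1-\prod_{l\ne i}x_l)$, with the $x_l$ taken at times in $[t,t+2j]$. The second factor is at most $Ce^{-(1-\delta)z}$, and the remaining terms are covered by \eqref{crude} with $k\ge2$.

The derivation of \eqref{dg} is valid for all $\beta\le j$. In particular \eqref{dg} holds with $(j,\beta)$ replaced by $(i,i)$ whenever \eqref{S1} is known up to order $i$.

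\medskip\noindent\emph{Step 2: reflection.} We claim that
\begin{equation}\label{sup}
\sup_ye^y|d_t(y)|\lesssim t^{-3/2-\beta}.
\end{equation}
On $z\le0$ this bound is part of the hypothesis. It is therefore enough to bound the odd part of $e^yd_t$ as a function of $z$.

Write $t=t_0+n\tau$ with $t_0\in[2,4)$, and $P=P_\tau$. Put $g_k=g^\tau_{t_0+k\tau}$ for $k\ge0$, $g_{-1}=-v_{t_0}$, and $g_k=0$ for $k<-1$. By \eqref{veq}, $v_{t_0+m\tau}=-\sum_{k<m}P^{m-1-k}g_k$ for all $m\geq0$. Take a smooth function $\zeta$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$. Split $g_k=g_k'+g_k''$ with $g_k'=\zeta(k/n)g_k$. Letting $\Delta$ act on the index $k$, we obtain
\begin{equation}\label{duh}
e^yd_t=-\sum_{k\le3n/4}P^{n-1-k}(P-I)^jg_k'-\sum_{k<n}P^{n-1-k}\Delta^jg''_k .
\end{equation}
Because $F_s$ is monotone, $v_s$ has total variation at most $2\int v_s\le2$. So the $g_k$ have total variation at most $4$, and we may apply Lemma~\ref{odd} in the variable $z$.

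By \eqref{gbound}, $\sum_{k\le n}\int(1+|z|)|g_k|\le C\log t$. Hence the odd part of the first sum in \eqref{duh} is $\lesssim t^{-j-1}\le t^{-3/2-\beta}$.

In the second sum only $k\ge n/2-j$ contribute. Since $\Delta^i\zeta(k/n)=O(t^{-i})$, \eqref{dg} and its lower-order versions give $\Delta^jg_k''\lesssim t^{-3/2-\beta}e^{-\delta|z|}$. We bound the terms with $n-1-k\le t^\eps$ by their supremum norm, and the others by Lemma~\ref{odd} with $j=0$. The odd part of the second sum is then
\[
\lesssim t^{-3/2-\beta}\Big(t^\eps+\sum_{l\le n}\frac1l\Big)+t^{1-\eps N}.
\]
As $\eps$ and $N$ are arbitrary, \eqref{sup} follows.

\medskip\noindent\emph{Step 3: killing.} By \eqref{mt1}, the kernel $\tilde Lf(z)=e^zL_{b_t}(e^{-\cdot}f)(z)$ is dominated by $P$. So it is the transition kernel of the walk $(S_{k\tau})$ subject to some killing. By Lemma~\ref{multi}(ii), a step started in $J$ is survived with probability at most $\lambda$.

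A step moves at most $2\varphi$ to the left. Therefore, if $z\ge-A$ for a fixed $A$, the walk started at $z$ reaches $(-\infty,-\log^2t]$ alive with probability at most $\lambda^{c\log^2t}$. Together with the first bound in \eqref{levy}, this gives
\[
\tilde L^k1(z)\lesssim(1+z_+)(k+1)^{-1/2}\qquad(0\le k\le t,\ z\geq -A).
\]
Use this for the first half of the steps, and the second bound in \eqref{levy} for the rest. We get $\tilde L^k(e^{-\delta|\cdot|})(z)\lesssim(1+z_+)(k+1)^{-1}$.

Now iterate \eqref{lin} over $\lfloor t/(2\tau)\rfloor$ steps ending at time $t$, and apply \eqref{sup} at the initial time. For $z\ge-A$,
\[
e^yd_t(y)\lesssim(1+z_+)\Big(t^{-1/2}\,t^{-3/2-\beta}+t^{-3/2-j}\sum_{k\le t}\frac1{k+1}\Big)\lesssim(1+z_+)\,t^{-2-\beta}.
\]
Thus $\1_{\{z\ge-A\}}d_t=\cO(t^{-\beta-1/2})$ for every $A$. By \eqref{lin}, Lemma~\ref{multi}(iii) applies to $f_{t,k}=|d_{t-k\tau}|$ and yields \eqref{gain}. \qed

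\medskip
The case $j=1$ and \eqref{aid} show that $w_t\to W$ as $t\to\infty$ through real values. The convergence is uniform by monotonicity. Letting $t\to\infty$ in $F_{t+\tau}=T_\tau F_t$ gives $T_\tau W=W$ for $\tau\in[1,2]$.

\section{Proof of \eqref{S2}}\label{s2}

In this section $\tau$ is uniform on $[1,2]$ unless stated otherwise. We write $T$, $L=L_W$ and $\bar P$ for the resulting averages of $T_\tau$, $L_W$ and $P_\tau$. Differentiating $TW=W$ gives $LW'=W'$. Fix a smooth compactly supported $\chi\le0$ with $\langle\chi,W'\rangle:=\int\chi W'=1$. We first invert the linearised stationary equation.

\begin{lem}\label{ell}
There is a continuous linear map $\cG\colon\cB\to\cB$ with $\cG\cS\subseteq\cS$ and $(I-L)\cG=I$, such that
\begin{equation}\label{rep}
f=\cG(I-L)f+\langle\chi,f\rangle W'\qquad\text{for all }f\in\cB.
\end{equation}
Moreover $\|\cG h\|_\alpha\le C_\alpha\|h\|_\alpha$ for all $\alpha<1$ close to one.
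\end{lem}

\begin{proof}
Let $\alpha=1-\delta$ and multiply all functions by $e^z$. The norm $\|\cdot\|_\alpha$ becomes the norm of the space $\mathcal X_\delta$ of functions bounded by a multiple of $e^{\delta z}$. The operator $L$ becomes $\tilde L=\bar P-K$, where $K\ge0$. By \eqref{crude}, $|Kf|\le Ce^{-\delta|z|}\|f\|_{\mathcal X_\delta}$.

\emph{A supersolution.} Mark each particle $i$ independently with probability $W(z+V_i)$. Then $W-LW=TW-LW$ is the probability of at least two marks, which is bounded below on compact sets. Hence $\tilde W=e^zW$ satisfies $\tilde W-\tilde L\tilde W>0$, with a positive lower bound on compact sets.

Let $\Omega(z)=e^{\delta z}$ for $z\le0$ and $\Omega(z)=2-e^{-\delta z}$ for $z\ge0$. Note that $\Omega\le e^{\delta z}$ everywhere. On $J$, Lemma~\ref{multi}(ii) and the Cauchy--Schwarz inequality give
\[
\tilde L\Omega\le(\lambda\,\Q e^{2\delta S_\tau})^{1/2}e^{\delta z}\le(1-c)\Omega
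\]
for small $\delta$. For $z\ge2\varphi$ we have $\Omega-\tilde L\Omega\ge\Omega-\bar P\Omega=(\Q e^{-\delta S_\tau}-1)e^{-\delta z}$, with a positive coefficient. In between, $\Omega-\tilde L\Omega\ge-2$. So $(I-\tilde L)(\Omega+C\tilde W)\ge ce^{-\delta|z|}$ for large $C$, and consequently
\begin{equation}\label{green}
\sum_{k\ge0}\tilde L^k(e^{-\delta|\cdot|})\le Ce^{\delta z}.
\end{equation}

\emph{Existence.} Let $\Upsilon=(I-\bar P)^{-1}$ be the operator of Lemma~\ref{res}. By \eqref{green}, $\Upsilon-\sum_k\tilde L^kK\Upsilon$ is a bounded right inverse of $I-\tilde L$ on $\mathcal X_\delta$. Its formula does not depend on $\delta$. Undo the multiplication by $e^z$, and subtract a multiple of $W'$ so that $\langle\chi,\cG h\rangle=0$. This defines $\cG$ and proves the last assertion.

\emph{Uniqueness.} If $f\in\mathcal X_\delta$ and $\tilde Lf=f$, then $f=-\Upsilon Kf$. By Lemma~\ref{res}, $f(z)=a(f)z+O(1)$ as $z\to\infty$, with $a$ linear. Suppose $a(f)=0$. Since $\tilde W(z)\to\infty$, we have $|f|\le\eps\tilde W+C_\eps e^{-\delta|z|}$ for every $\eps>0$. Applying $\tilde L^k$ and using \eqref{green} gives $|f|\le\eps\tilde W$, so $f=0$. The kernel of $I-L$ is therefore $\R W'$, which proves \eqref{rep}.

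\emph{Continuity on $\cB$.} Let $f=\cG h$ with $h\in\cB$. The bounds for $\alpha$ close to one control $\1_{J^c}f$ in $\cB$. The other part solves
\[
\1_Jf=\1_JL(\1_Jf)+\1_J\big(h+L(\1_{J^c}f)\big).
\]
The last term is controlled in $\cB$ by Lemma~\ref{multi}(i). By Lemma~\ref{multi}(ii), $\1_Jf$ is given by a Neumann series that converges in every norm $\|\cdot\|_\alpha$.

\emph{Smoothness.} Let $h\in\cS$, $f=\cG h$, and $\nabla f=(f(\cdot+\eta)-f)/\eta$ for $0<\eta\le1$. We show by induction that $\nabla^kf$ is bounded in $\cB$ uniformly in $\eta$, which implies $f\in\cS$. Apply $\nabla^k$ to $f-Lf=h$, using the Leibniz rule with $f$ as the last factor. Then $(I-L)\nabla^kf-\nabla^kh$ is bounded in modulus by finitely many terms $D^m_{W(\cdot+k)}$. Their arguments are moduli of translated difference quotients of $W$, and of $f$ of order less than $k$. These terms are bounded in $\cB$ by Lemma~\ref{multi}(i). Also $\langle\chi,\nabla^kf\rangle$ is bounded, because the differences can be moved onto $\chi$. Now apply \eqref{rep}.
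\end{proof}

The next lemma turns the convergence $w_t\to W$ into a quantitative statement, up to an unknown shift.

\begin{lem}\label{start}
There are $\eta_t\to0$ such that, for large $t$, $\varrho_t=w_t(\cdot-\eta_t)-W$ satisfies $\langle\chi,\varrho_t\rangle=0$ and $\varrho_t=\cO(t^{-1})$.
\end{lem}

\begin{proof}
The continuous functions $\eta\mapsto\langle\chi,w_t(\cdot-\eta)\rangle$ converge to a strictly monotone limit. This gives $\eta_t$, and $\varrho_t\to0$ uniformly. As $T$ commutes with translations, \eqref{S1} gives $T(W+\varrho_t)=W+\varrho_t+\cO(t^{-1})$. In other words,
\begin{equation}\label{sec}
\varrho_t=\int_0^1L_{W+x\varrho_t}\varrho_t\,dx+\cO(t^{-1}).
\end{equation}
For $\alpha$ close to one we have $\|(L_{W+x\varrho_t}-L)f\|_\alpha\le\eps_t\|f\|_\alpha$, where
\[
\eps_t=\sup_{z\in\R,\,x\in[0,1]}\E\sum_ie^{-\alpha V_i}\Big|\prod_{l\ne i}\big(1-(W+x\varrho_t)(z+V_l)\big)-\prod_{l\ne i}\big(1-W(z+V_l)\big)\Big|.
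\]
We check that $\eps_t\to0$, arguing along subsequences of $(t,z,x)$. If $z$ stays bounded below, then $\sum_l|\varrho_t(z+V_l)|\to0$, because $\|\varrho_t\|_\alpha$ is bounded. If $z\to-\infty$, both products tend to zero, unless both are empty. In either case dominated convergence applies by \eqref{mass}.

Lemma~\ref{ell} now gives $\|\varrho_t\|_\alpha\le C\eps_t\|\varrho_t\|_\alpha+t^{-1+o(1)}$. Hence $\|\varrho_t\|_\alpha\lesssim t^{-1}$ for all $\alpha$ close to one. By \eqref{sec}, $|\varrho_t|\le L_b|\varrho_t|+\cO(t^{-1})$ with $b=W\wedge(W+\varrho_t)$, which is admissible. Lemma~\ref{multi}(iii) with $f_{t,k}=|\varrho_t|$ completes the proof.
\end{proof}

The position of the front is determined by an exact identity, the analogue of the main relation of \cite{BBD2}. Write $g_t=g_t^1$ and $\hat f(r)=\int e^{-ry}f(y)\,dy$. For $0<\operatorname{Re}r<\delta$, \eqref{veq} gives $\hat g_t(r)=e^{\psi(r)}\hat v_t(r)-\hat v_{t+1}(r)$. By \eqref{aid}, $|\hat v_t(r)|\le C_rt^{-\frac32(1-\operatorname{Re}r)}$, which is integrable. If $s=\psi(r)$ has $\operatorname{Re}s\ge0$, telescoping gives
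\begin{equation}\label{magic}
\int_2^\infty e^{-st}\hat g_t(r)\,dt=\int_2^3e^{(1-t)\psi(r)}\hat v_t(r)\,dt .
\end{equation}
The right-hand side is analytic near $r=0$, since $v_t\le e^y\1_{\{y\le\varphi t\}}$. Every small $s\ne0$ with $\operatorname{Re}s\ge0$ arises in this way, from a root $r=\sqrt{2s}/\sigma+O(s)$ that is an analytic function of $\sqrt s$. Define
\[
a_j(t)=\int\frac{(-y)^j}{j!}g_t(y)\,dy=t^{-3/2}\int\frac{(\ell_t-z)^j}{j!}\,e^z\cN_1w_t(z)\,dz .
\]

\begin{lem}\label{boot}
Let $\beta\ge0$. If $t^{3/2}a_j\in\cE_0+O(t^{-\beta+o(1)})$ for all $j\ge1$, then $t^{3/2}a_0\in\cE_0+O(t^{-\beta-1/2+o(1)})$.
\end{lem}

\begin{proof}
Let $A_j(s)=\int_2^\infty e^{-st}a_j(t)\,dt$. By \eqref{gbound}, $\int_2^\infty\!\int|y|^ne^{|r||y|}g_t(y)\,dy\,dt$ is bounded for small $r$. So the left-hand side of \eqref{magic} equals $\sum_{j<n}r^jA_j(s)+O(|s|^{n/2})$ for every $n$.

Let $\mathcal F$ be the span of $1$ and of the functions $s^{i/2}(\log s)^k$ with $i\ge1$ and $k\ge0$. By Lemma~\ref{lap}(i),(ii), $A_j\in\mathcal F+O(|s|^{\beta+1/2-o(1)})$ for $j\ge1$. Each of these carries at least one factor $r$. Therefore $A_0\in\mathcal F+O(|s|^{\beta+1-o(1)})$.

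By Lemma~\ref{lap}(i), we can subtract from $a_0$ an element of $t^{-3/2}\cE_0$ so that the transform of the difference $f$ is a polynomial plus $O(|s|^{\beta+1-o(1)})$. By \eqref{S1} and \eqref{dg}, $\Delta_\tau^jf(t)\lesssim t^{-j}$ for every $j$. Lemma~\ref{lap}(iii) gives $f(t)\lesssim t^{-\beta-2}$.
\end{proof}

To expand the $a_j$ we use \eqref{taylor} at $\tau=1$. Let $K_1$ denote the operator $L_0-L_W$ at $\tau=1$. For $n\ge2$,
\begin{equation}\label{Ntaylor}
\cN_1(W+f_t)=\cN_1W+K_1f_t+\sum_{k=2}^{n-1}\frac{(-1)^k}{k!}D^k_W(f_t,\dots,f_t)+\text{remainder}.
\end{equation}
By \eqref{crude}, each term on the right decays like $e^{-2(1-\delta)z}$ on $z\ge0$, with the same power of $t$ as in its $\cO$-bound. So after multiplication by $e^z$ all bounds carry a factor $e^{-\delta|z|}$, and we may integrate term by term. Put $\Theta_0=\int e^z\cN_1W>0$. Since $K_1W'=(\cN_1W)'$, we have $\int e^zK_1W'=-\Theta_0$.

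\medskip\noindent\emph{The first step.} Lemma~\ref{start} and \eqref{Ntaylor} give $t^{3/2}a_0(t)=e^{-\eta_t}(\Theta_0+O(t^{-1+o(1)}))$, which tends to $\Theta_0$. By \eqref{gbound}, Lemma~\ref{boot} applies with $\beta=0$. It shows that $t^{3/2}a_0$ is a polynomial in $\log t$ up to an error $\lesssim t^{-1/2}$. That polynomial must be the constant $\Theta_0$. Hence
\begin{equation}\label{half}
\eta_t\lesssim t^{-1/2},\qquad w_t-W=\cO(t^{-1/2}),
\end{equation}
which is \eqref{S2} for $\beta=\frac12$.

\medskip\noindent\emph{The induction step.} Let $\beta\ge\frac12$ and suppose that $w_t=W+e_t+R_t$, with $e_t\in\cE$ and $R_t=\cO(t^{-\beta})$. By \eqref{half}, $e_t=\cO(t^{-1/2})$. We compute $Tw_t$ in two ways. First, \eqref{taylor} with $n$ large and Lemma~\ref{multi}(i) give
\begin{equation}\label{way1}
Tw_t\in LR_t+\cE+\cO(t^{-\beta-1/2}).
\end{equation}

Second, $Tw_t(z)=\int_1^2F_{t+\tau}(y)\,d\tau$. Put $\tilde F_t(y)=(W+e_t)(y+\ell_t)$. As a function of $z$, $\partial_t^k\tilde F_t$ belongs to $t^{-k}\cE$. So by Taylor's formula, $\int_1^2\tilde F_{t+\tau}\,d\tau\in\cE+\cO(t^{-N})$ for every $N$. Also, by \eqref{S1}, $\Delta^j_\tau(F-\tilde F)_t=\cO(t^{-j})$ for every $j$.

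We now interpolate. For real numbers $x_0,\dots,x_n$ and $n\ge j\ge2$,
\[
|x_1-x_0|\le C_j\big(n^{-1}\max_k|x_k|+n^{j-1}\max_k|\Delta^jx_k|\big).
\]
Indeed, the polynomial $q$ of degree less than $j$ that interpolates $x_0,\dots,x_{j-1}$ is within $n^j\max_k|\Delta^jx_k|$ of the whole sequence. Lagrange interpolation at $j$ well-separated integers gives $|q(1)-q(0)|\le C_jn^{-1}\max_{k\le n}|q(k)|$.

Take $x_k=(F-\tilde F)_{t+k\tau}(y)$, $n=\lceil\sqrt t\,\rceil$ and $j\ge2\beta+1$. We obtain $\Delta_\tau(F-\tilde F)_t=\cO(t^{-\beta-1/2})$, and so
\begin{equation}\label{way2}
Tw_t\in R_t+\cE+\cO(t^{-\beta-1/2}).
\end{equation}
Comparing \eqref{way1} and \eqref{way2} gives $(I-L)R_t\in\cE+\cO(t^{-\beta-1/2})$. By Lemma~\ref{ell},
\begin{equation}\label{shape}
R_t\in\langle\chi,R_t\rangle W'+\cE+\cO(t^{-\beta-1/2}).
\end{equation}

It remains to expand the scalar $\langle\chi,R_t\rangle$. By \eqref{Ntaylor}, $t^{3/2}a_j\in\cE_0+O(t^{-\beta+o(1)})$ for all $j$, so Lemma~\ref{boot} applies. On the other hand, \eqref{Ntaylor} and \eqref{shape} give
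\[
t^{3/2}a_0\in-\Theta_0\langle\chi,R_t\rangle+\cE_0+O(t^{-\beta-1/2+o(1)}).
\]
It follows that $\langle\chi,R_t\rangle\in\cE_0+O(t^{-\beta-1/2+o(1)})$. Inserting this in \eqref{shape} proves \eqref{S2} with $\beta+\frac12$ in place of $\beta$. \qed

\section{Proof of \eqref{S3}}\label{s3}

Now that the expansion is known to exist, its coefficients can be identified by the singularity calculation of \cite{BBD2}.

We begin with the shape. By \eqref{S2} and \eqref{half}, $\Delta_\tau F_t=\frac{3\tau}{2t}W'+\cO(t^{-3/2})$. Average over $\tau$ and translate by $\eta_t$. Using \eqref{taylor} and Lemma~\ref{start}, we get $(L-I)\varrho_t=\frac9{4t}W'+\cO(t^{-3/2})$. By \eqref{rep},
\begin{equation}\label{shape1}
w_t(\cdot-\eta_t)=W-\frac9{4t}\cG W'+\cO(t^{-3/2}).
\end{equation}
Inserting this in \eqref{Ntaylor} gives, uniformly for small complex $r$,
\begin{equation}\label{ghat}
\hat g_t(r)=e^{-(1-r)(\ell_t+\eta_t)}\,\Theta(r)\big(1+t^{-1}\Theta_1(r)+O(t^{-3/2+o(1)})\big).
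\end{equation}
Here $\Theta$ and $\Theta_1$ are analytic, and $\Theta(0)=\Theta_0>0$. By Section~\ref{s2}, $t^{3/2}\hat g_t(0)=t^{3/2}a_0(t)$ has an expansion in $\cE_0$ to all orders. Hence there are polynomials $p,q$ with
\[
\eta_t=t^{-1/2}p(\log t)+t^{-1}q(\log t)+O(t^{-3/2+o(1)}).
\]

Let $r\downarrow0$, and put $s=\psi(r)$ and $\epsilon=\frac32r$. Note that
\[
s^{1/2}=\frac{\sigma r}{\sqrt2}\Big(1+\frac{\psi'''(0)}{6\sigma^2}r+\cdots\Big)
\]
is analytic in $r$. Write $\equiv$ for equality up to a function analytic at $r=0$ and an error $O(r^{7/2})$.

Expand $e^{-(1-r)\eta_t}$ in \eqref{ghat} to order $1/t$. The resulting remainder in $\hat g_t(r)$ is analytic in $r$, and is $O(t^{-2.9})$ on a small disc. Since $e^{-st}=1-st+O((st)^{1.8})$, its contribution to \eqref{magic} is $\equiv0$. After division by $\Theta(r)$, \eqref{magic} becomes
\begin{equation}\label{three}
I_1-(1-r)I_2+I_3\equiv0,
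\end{equation}
where, with $p$ and $q$ evaluated at $\log t$,
\begin{gather*}
I_1=\int_2^\infty e^{-st}t^{-3/2+\epsilon}\,dt,\qquad I_2=\int_2^\infty e^{-st}t^{-2+\epsilon}p\,dt,\\
I_3=\int_2^\infty e^{-st}t^{-5/2+\epsilon}\Big(\tfrac12(1-r)^2p^2-(1-r)q+\Theta_1(r)\Big)dt .
\end{gather*}
Let $\gamma_E$ be Euler's constant. We have
\[
\Gamma(-\tfrac12+\epsilon)=-2\sqrt\pi\,\big(1+(2-\gamma_E-2\log2)\epsilon+\cdots\big),\qquad
\Gamma(-1+\epsilon)=-\epsilon^{-1}\big(1+(1-\gamma_E)\epsilon+\cdots\big).
\]
Formula \eqref{gamma} therefore gives
\begin{align*}
I_1&\equiv2\sqrt\pi\,\epsilon s^{1/2}\Big[\big(1+(2-\gamma_E-2\log2)\epsilon\big)\log s-\frac\epsilon2\log^2s\Big],\\
\int_2^\infty e^{-st}t^{-2+\epsilon}\,dt&\equiv s\Big[\big(1+(1-\gamma_E)\epsilon\big)\log s-\frac\epsilon2\log^2s\Big].
\end{align*}
In \eqref{three}, all coefficients of $r^2(\log s)^k$ and $r^3(\log s)^k$ with $k\ge1$ must vanish.

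Consider order $r^2$. Expanding $t^\epsilon$ and using Lemma~\ref{lap}(i), we see that $I_3$ contributes no logarithm, while $I_2$ contributes a polynomial in $\log s$ of degree $\deg p+1$. So $p$ is constant. The coefficient of $r^2\log s$ gives $3\sqrt\pi\,\sigma/\sqrt2=p\,\sigma^2/2$, that is, $p=\kappa_1$.

Consider order $r^3$. With $p=\kappa_1$, the terms $r^3\log^2s$ from $I_1$ and $I_2$ cancel. Lemma~\ref{lap}(i) then forces $\deg q\le1$, say $q(x)=q_0-Bx$. Differentiating \eqref{gamma} and using $\Gamma(-\frac32)=\frac43\sqrt\pi$, we get $I_3\equiv-\frac43\sqrt\pi\,Bs^{3/2}\log s$. The coefficient of $r^3\log s$ vanishes exactly when
\[
3\Big(\frac32(1-2\log2)+1-\frac{\psi'''(0)}{6\sigma^2}\Big)=\frac23\sigma^2B,
\]
that is, when $B=\kappa_2$.

Hence $\eta_t=\mu_t+q_0/t+O(t^{-3/2+o(1)})$, and \eqref{shape1} gives \eqref{S3} with $W_1=q_0W'-\frac94\cG W'$. This is not a multiple of $W'$, because $(I-L)W_1=-\frac94W'\ne0$. \qed

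\section{Proof of Theorem~\ref{main}(c)}\label{snec}

If $\Lambda(\omega)$ is very small, the logarithmic sizes of the large fragments stay close to a lattice of spacing $2\pi/\omega$ for a long time. The following lemma makes this precise.

\begin{lem}\label{gap}
Fix $A>0$. If $t\ge1$, $\omega\ge8\pi$ and $\Lambda(\omega)\le t^{-3}$, then every interval $I\subseteq[-A,A]$ with $|I|\geq 8\pi/\omega$ contains an interval $I'$ of length $\pi/\omega$ such that $\PP(Z_t\in I')\le C_A\,t^{-1/2}/(\omega|I|)$.
\end{lem}

\begin{proof}
We have $|\Q e^{i\omega\xi_t}|=e^{-t\Lambda(\omega)}$. So there is a phase $\vartheta$ with $\Q[1-\cos(\omega\xi_t-\vartheta)]\le t\Lambda(\omega)\le t^{-2}$. Let $B=\{x:\cos(\omega x-\vartheta)\le0\}$. By \eqref{mt1},
\[
\PP(Y_t\in B,\ Z_t\le A)\le\Q\big[e^{S_t};\ \xi_t\in B,\ S_t\le\ell_t+\theta A\big]\le e^{\theta A}t^{3/2}\,\Q(\xi_t\in B)\le e^{\theta A}t^{-1/2}.
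\]
Every translate of $B$ has at least $\omega|I|/(4\pi)$ components of length $\pi/\omega$ inside $I$. Choose the least likely one.
\end{proof}

Suppose that \eqref{C} fails. Then $\Lambda(\omega_n)\le\omega_n^{-\eps}$ for some $\eps>0$ and some $\omega_n\to\infty$. Put $t_n=\omega_n^{\eps/3}$. Assume \eqref{full} with $N>6/\eps$, and take a compact interval $I$ on which $G'\ge c$. At time $t_n$ the error in \eqref{full} is $o(1/\omega_n)$. So for large $n$, $Z_{t_n}$ falls in each subinterval of $I$ of length $\pi/\omega_n$ with probability at least $c/\omega_n$. This contradicts Lemma~\ref{gap}.

For the second assertion let $q_k=2^{-2^{-k}}$ and $\omega_k=2^{k+1}\pi/\log2$. Construct $u^{(k)}\in\mathcal U$ by repeatedly cutting off the largest positive integer power of $q_k$ that fits in what remains of $(0,1)$. The lengths sum to one, and the first is $q_k$. Choose $t_k\to\infty$ with $\omega_k\eps(t_k)\to0$. Then choose summable weights $\nu_k>0$ with $2\sum_{l>k}\nu_l\le t_k^{-3}$, and set $\nu=\sum_{k\geq1}\nu_k\delta_{u^{(k)}}$.

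This measure is non-lattice because $0\neq\log q_k\to0$. The atoms with $l\le k$ do not contribute to $\Lambda(\omega_k)$, so $\Lambda(\omega_k)\le t_k^{-3}$.

Write $Y_t-\tilde m(t)=Z_t-x_t$. If $(x_{t_k})$ is unbounded, the claim follows from the tightness of $Z_t$, see \eqref{aid}. Otherwise apply Lemma~\ref{gap} to $I+x_{t_k}$, where $G'\ge c$ on $I$. For large $k$, the distance between the two distribution functions at time $t_k$ is then at least $c/\omega_k$. Since $\omega_k\eps(t_k)\to0$, the claim follows. \qed

\section{Physical predictions}\label{sphys}

The coefficients $\kappa_1$ and $\kappa_2$ depend only on the exponent $\psi$ of the linearised equation. They depend neither on the initial configuration nor on the joint law of sibling fragments. This is the universality predicted for pulled fronts in \cite{EvS,BBD1,BBD2}. For the Fisher--KPP equation $\psi(r)=r^2$, and our formulas return $\kappa_1=3\sqrt\pi$ and $\kappa_2=\frac98(5-6\log2)$, as in \eqref{kpp}. The non-Gaussian nature of a fragmentation first shows in the centring at order $t^{-1}\log t$, through the third cumulant $\psi'''(0)$.

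Theorem~\ref{main}(c) shows that these predictions need an arithmetic hypothesis. Lattice fragmentations violate \eqref{C}, so \eqref{full} is false for them. One may expect an expansion along the lattice in that case, but we have not proved one.

\section{Appendix on L\'evy Processes and Laplace Transforms}\label{sapp}

The L\'evy process $S$ is centred and has finite, non-zero variance. By \cite[Propositions 6.3 and 6.4]{KLM}, for $t\ge1$ and $x\ge0$,
\begin{equation}\label{levy}
\Q\Big(\inf_{s\le t}S_s\ge-x\Big)\le C\,\frac{1+x}{\sqrt t},\qquad\sup_y\Q\big(S_t\in[y,y+1]\big)\le\frac C{\sqrt t}.
\end{equation}
Since $S$ decreases at speed at most $\varphi$, the first bound also holds for the minimum over a skeleton of step $\tau\in[1,2]$. The next lemma is the only place where the full strength of \eqref{C} is used.

\begin{lem}\label{odd}
For all integers $j,N\ge0$ there is $C$ with the following property. Let $\tau\in[1,2]$ and $k\ge1$, and let $f$ be real and integrable, with total variation $\operatorname{Var}f$. Then $h=P_\tau^k(P_\tau-I)^jf$ satisfies
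\[
\sup_z|h(z)-h(-z)|\le Ck^{-j-1}\int(1+|z|)|f(z)|\,dz+Ck^{-N}\operatorname{Var}f.
\]
\end{lem}

\begin{proof}
Let $\chi_0$ be smooth, even, compactly supported and equal to one near $0$. Let $p_t$ be the real Schwartz function with $\int e^{i\omega x}p_t(x)\,dx=\chi_0(\omega)e^{t\psi(i\omega)}$. It is bounded uniformly in $t$. Esseen's smoothing inequality \cite[Section XVI.3]{F} gives
\[
\sup_x\Big|\Q(S_t\le x)-\int_{-\infty}^xp_t\Big|\le C\int_{c\le|\omega|\le t^N}e^{-t\Lambda(\theta\omega)}\frac{d\omega}{|\omega|}+Ct^{-N}\le Ct^{-N},
\]
because $\Lambda(\theta\omega)\ge ct^{-1/2}$ on the range of integration, by \eqref{C}. Integrating by parts, we find that up to an error $Ck^{-N}\operatorname{Var}f$,
\[
h(z)=\frac1{2\pi}\int e^{i\omega z}M(\omega)\hat f(i\omega)\,d\omega,\qquad M(\omega)=\chi_0(\omega)e^{k\tau\psi(i\omega)}\big(e^{\tau\psi(i\omega)}-1\big)^j.
\]
This is a real function, so its odd part is at most $C\int|\operatorname{Im}(M\hat f)|$. We have $\operatorname{Im}\psi(i\omega)=O(|\omega|^3)$, and $\operatorname{Re}\psi(i\omega)\le-c\omega^2$ on the support of $\chi_0$. Hence
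\[
|M|\le C\omega^{2j}e^{-ck\omega^2},\qquad|\operatorname{Im}M|\le C\big(|\omega|+k|\omega|^3\big)\omega^{2j}e^{-ck\omega^2}.
\]
Also $|\hat f(i\omega)|\le\int|f|$ and $|\operatorname{Im}\hat f(i\omega)|\le|\omega|\int|zf|$. Integrating over $\omega$ completes the proof.
\end{proof}

Recall that $\bar P=\int_1^2P_\tau\,d\tau$, and that $\mathcal X_\delta$ has the norm $\sup_ze^{-\delta z}|f(z)|$.

\begin{lem}\label{res}
There is a convolution operator $\Upsilon$ which is a bounded inverse of $I-\bar P$ on $\mathcal X_\delta$ for all small $\delta>0$. There is a constant $a$ such that $\Upsilon h(z)=az\int h+O(1)$ as $z\to\infty$, whenever $|h|\le Ce^{-\delta|z|}$.
\end{lem}

\begin{proof}
The operator $\bar P$ is convolution with the law $\Pi$ of $-S_\tau$, whose transform is $\hat\Pi(r)=\int_1^2e^{\tau\psi(r)}d\tau$. As $\xi$ has no drift, $\psi(r)\sim-\varphi r$ when $|r|\to\infty$ in a narrow strip $|\operatorname{Re}r|\le\delta_0$. Moreover $\operatorname{Re}\psi$ is bounded above there. Hence $\hat\Pi(r)=O(1/|r|)$ in the strip.

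The function $1-\hat\Pi$ has a double zero at $0$. It has no other zero on the imaginary axis, by the non-lattice property. So it has no other zero in the strip if $\delta_0$ is small. The function
\[
k(x)=\frac1{2\pi i}\int_{\operatorname{Re}r=\delta}\frac{\hat\Pi(r)^2}{1-\hat\Pi(r)}\,e^{rx}\,dr
\]
is given by an absolutely convergent integral and does not depend on $\delta\in(0,\delta_0]$. Taking $\delta=\delta_0$ gives $k(x)=O(e^{\delta_0x})$ for $x\le0$. Moving the contour to $\operatorname{Re}r=-\delta_0$ gives $k(x)=ax+O(1)$ for $x\ge0$.

Let $\Upsilon h=h+\bar Ph+k*h$. This is bounded on $\mathcal X_\delta$ for $0<\delta<\delta_0$, and its kernel has transform $1/(1-\hat\Pi)$. Both claims follow.
\end{proof}

We end with the facts on Laplace transforms used in Sections \ref{s2} and \ref{s3}. Write $\mathcal Lf(s)=\int_2^\infty e^{-st}f(t)\,dt$ for $\operatorname{Re}s\ge0$. For non-integer $\gamma>1$, the series of the incomplete Gamma function gives
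\begin{equation}\label{gamma}
\mathcal L[t^{-\gamma}](s)=\Gamma(1-\gamma)s^{\gamma-1}-\sum_{n\ge0}\frac{(-s)^n\,2^{n+1-\gamma}}{n!\,(n+1-\gamma)}.
\end{equation}

\begin{lem}\label{lap}
Let $\gamma>1$, and let $f$ be bounded and integrable on $[2,\infty)$.
\begin{enumerate}
\item[(i)] $\mathcal L[t^{-\gamma}\log^kt]$ is an entire function plus $s^{\gamma-1}$ times a polynomial in $\log s$. The polynomial has degree exactly $k$ if $\gamma\notin\mathbb N$, and exactly $k+1$ if $\gamma\in\mathbb N$.
\item[(ii)] If $f(t)\lesssim t^{-\gamma}$, then $\mathcal Lf(s)$ is a polynomial plus $O(|s|^{\gamma-1-o(1)})$ as $s\to0$ with $\operatorname{Re}s\ge0$.
\item[(iii)] The converse of (ii) holds if $\Delta_\tau^jf(t)\lesssim t^{-j}$ for every $j$, uniformly in $\tau\in[1,2]$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), differentiate \eqref{gamma} in $\gamma$ and pass to the limit at integers, where the two poles cancel. For (ii), use Taylor's formula for $e^{-st}$.

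For (iii), extend $f$ by zero. Fix $j$ and $\eps\in(0,\frac12)$, and put $M=t^{1-\eps}$. Choose a Schwartz function $\rho$ with $\int\rho=1$ and $\rho(x)=O(|x|^j)$ at $0$, such that $\check\rho(\omega)=\int e^{i\omega x}\rho(x)\,dx$ has compact support. A multiple of $x^{2j}\rho_0(x)^2$ will do, where $\rho_0\ne0$ is real and $\check\rho_0$ is smooth with compact support.

For $1\le|h|\le t/(2j)$, the difference $\Delta_h^jf(t)$ is a sum of at most $|h|^j$ terms $\pm\Delta_\tau^jf(t')$, with $\tau=|h|/\lfloor|h|\rfloor$ and $t'\ge t/2$. So it is $\lesssim(|h|/t)^j$. For other $h$ we use the boundedness of $f$ and the smallness of $\rho$ at $0$ and at infinity. This gives
\[
\int\rho(x)\,\Delta^j_{Mx}f(t)\,dx\lesssim t^{-\eps j}.
\]
The left-hand side is $(-1)^jf(t)$ plus a linear combination of the integrals
\[
\int\rho(x)f(t+lMx)\,dx=\frac1{2\pi}\int\mathcal Lf(i\omega)\,e^{i\omega t}\,\check\rho(lM\omega)\,d\omega,\qquad1\le l\le j.
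\]
The polynomial part of $\mathcal Lf$ produces derivatives of $\rho$ at $-t^\eps/l$, which are smaller than every power of $t$. The remainder contributes $\lesssim M^{-\gamma}$. Thus $f(t)\lesssim t^{-\eps j}+t^{-(1-\eps)\gamma}$, and $j$ and $\eps$ are arbitrary.
\end{proof}

\end{document}
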